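\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dom}{\mathrm{dom}}

\title{Subordination of discrete snakes by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The records of a critical branching random walk with centered steps in
$\{\ldots,-1,0,1\}$ form a Bienaym\'e tree. Aurillard and Mourichoux proved
that if the initial offspring law is attracted to an $\alpha$-stable law and the
steps have light tails, then the offspring law of this tree is attracted to an
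$\frac{\alpha+1}{2}$-stable law. Their proof passes through the tail of the
maximum of the walk and a scaling limit for snakes. We give a direct proof, which
consists of one identity, a convexity bound and dominated convergence. It needs
only a finite variance for the steps, and it gives the expansion of the new
generating function for every critical offspring law. Independently, we recover
their estimate for the tail of the maximum from a comparison principle.
\end{abstract}

\section{Introduction}

Let $T$ be a finite plane tree with root $\varnothing$, and let its edges carry
i.i.d.\ jumps. Adding up the jumps between $\varnothing$ and a vertex $u$ gives a
position $W(u)$, and the family $W=(W(u))_{u\in T}$ is called a tree-indexed
walk, or a discrete snake. A vertex is a \emph{record} if its position is
strictly larger than those of all its strict ancestors; in particular the root is
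a record. The records inherit a genealogy and a planar order from $T$. The
resulting tree $S=S(W)$ is the \emph{subordinate tree} of $W$.

This construction comes from Le Gall \cite{LG}, who showed that it turns Brownian
motion indexed by the Brownian tree into a $\frac32$-stable tree. Aurillard and
Mourichoux \cite{AM} obtained the discrete counterpart of this result in every
stable regime. The purpose of this note is to give a short proof of their theorem
(Theorem~\ref{thm:main} below), and also of the tail estimate from which they
deduce it (Theorem~\ref{thm:tail}). We work throughout in the following setting.

\begin{itemize}
\item $\mu\neq\delta_1$ is a critical offspring distribution, i.e.\ it has mean
$1$, and $T$ is a $\mu$-Bienaym\'e (or Galton--Watson) tree. We write $Z_n(T)$ for
the size of its $n$-th generation and set $p(n)=\P(Z_n(T)>0)$.

\item Given $T$, the jumps are independent copies of a centered real random
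variable $J$, with variance $\sigma^2\in(0,\infty)$.

\item For a critical offspring distribution $\pi$ with generating function
$G_\pi$, we set
\[
\psi_\pi(s)=G_\pi(1-s)-(1-s),\qquad s\in[0,1].
\]
For $\alpha\in(1,2]$, we write $\pi\in\dom(\alpha)$ if
$\psi_\pi(s)=s^\alpha L_\pi(1/s)$ with $L_\pi$ slowly varying at infinity. It is
classical that this holds if and only if $\pi$ is in the domain of attraction of
an $\alpha$-stable law (see e.g.\ \cite[Proposition~2.9]{Kh}).
\end{itemize}

\subsection{Tail of the maximum}

The tail of $\max W$ was found by Sawyer and Fleischman \cite{SF} for critical
branching Brownian motion, and by Lalley and Shao \cite{LS} for branching random
walks under moment assumptions. Leh\'ericy \cite{Le} weakened these assumptions
for offspring laws with finite variance. Stable branching with an asymptotically
constant $L_\mu$ was treated by Hou, Jiang, Ren and Song \cite{HJRS} in continuous
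time and by Zhang \cite{Zh} in discrete time; see also Hou and Zhu \cite{HZ} for
higher dimensions. The result for all $\mu\in\dom(\alpha)$ is due to
\cite[Section~1.1]{AM}. We prove it under the following condition.

\begin{assum}\label{as:tail}
As $n\to\infty$, $\ \P(J\ge n)=o\bigl(p(n^2)/n^2\bigr)$.
\end{assum}

\begin{theorem}\label{thm:tail}
If $\mu\in\dom(\alpha)$ and Assumption~\ref{as:tail} holds, then
\[
\P(\max W\ge\sigma n)\underset{n\to\infty}{\sim}
\Bigl(\frac{\alpha+1}{\alpha-1}\Bigr)^{\frac1{\alpha-1}}\,\P(Z_{n^2}(T)>0).
\]
In particular, the tail of $\max W$ is regularly varying with index
$-\frac2{\alpha-1}$.
\end{theorem}

In \cite{AM} the jumps are integers, and Assumption~\ref{as:tail} is imposed on
$|J|$ instead of $J$. This two-sided condition implies $\sigma^2<\infty$, because
$p(n^2)=O(1/n)$ (see Section~\ref{sec:critical}). So Theorem~\ref{thm:tail}
contains their statement. One-sided conditions already appear in \cite{HJRS,Le}.

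The proof in \cite{AM} first shows that the tail of $\max W$ is regularly varying.
This step uses a scaling limit for the snake conditioned on its maximum, which
rests on Marzouk's invariance principle \cite{Mar} and on its adaptation to forests
by Metz-Donnadieu. We instead place the tail between two explicit functions whose
regularity is known from the start. Sub- and supersolutions are a standard tool
for semilinear equations, and B\'erard and Gou\'er\'e \cite{BG} used them for
killed branching random walks.

\subsection{The subordinate tree}

To study $S$ we assume, as in \cite{AM}, that the walk cannot skip a level on its
way up.

\begin{assum}\label{as:skip}
$J$ takes its values in $\{\ldots,-2,-1,0,1\}$.
\end{assum}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:skip}, $S$ is a Bienaym\'e tree. Its offspring
distribution $\nu$ is critical and satisfies
\begin{equation}\label{eq:main}
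\psi_\nu(s)\underset{s\to0}{\sim}
\frac2\sigma\Bigl(\int_0^s\psi_\mu(t)\dd t\Bigr)^{1/2}.
\end{equation}
In particular, if $\mu\in\dom(\alpha)$, then
$\nu\in\dom\bigl(\frac{\alpha+1}2\bigr)$ and
\begin{equation}\label{eq:stable}
G_\nu(1-s)-(1-s)\underset{s\to0}{\sim}
\frac2\sigma\sqrt{\frac{s^{\alpha+1}}{\alpha+1}\,L_\mu\Bigl(\frac1s\Bigr)}.
\end{equation}
\end{theorem}

The expansion \eqref{eq:stable} is the main result of \cite[Section~1.2]{AM}, where
the two-sided version of Assumption~\ref{as:tail} is also required.
Theorem~\ref{thm:main} shows that a finite variance is enough, and \eqref{eq:main}
needs no regularity of $\mu$.

Our starting point is a functional equation for $G_\nu$ found in \cite{AM}, which
we rederive as \eqref{eq:functional}. Its authors report that they could not obtain
the expansion of $G_\nu$ from this equation, and they rely on
Theorem~\ref{thm:tail} instead. We show that the equation does give
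\begin{equation}\label{eq:ode}
\psi_\mu(s)\underset{s\to0}{\sim}\frac{\sigma^2}2\,\psi_\nu(s)\,\psi_\nu'(s),
\end{equation}
which integrates to \eqref{eq:main}. No prior information on $\nu$ is needed beyond
criticality, because $\psi_\nu$ is automatically convex with a concave derivative.

Relation \eqref{eq:ode} has an exact analogue in continuous space. Neveu \cite{Ne}
observed that the numbers of particles of a branching Brownian motion stopped at
successive levels form a branching process, and Maillard \cite[Section~3]{Mai}
derived a differential equation for its infinitesimal generating function. He works
with supercritical branching, but with zero drift his equation has the form
\eqref{eq:ode}. Lalley and Zheng \cite[Section~7]{LZ} studied the number of stopped
particles for critical branching with a finite third moment. The right-hand side of
\eqref{eq:main} also appears in the tightness condition for discrete snakes of
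Duquesne and Rebei \cite{DR}, who obtain analytic estimates on the maximum in the
course of their proof.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the notation and gives one elementary lemma.
Theorem~\ref{thm:tail} is proved in Section~\ref{sec:max} and
Theorem~\ref{thm:main} in Section~\ref{sec:sub}. These two sections are
independent of each other, and neither uses a result of \cite{AM}. The standard
facts on regular variation that we need are stated in Appendix~\ref{app:rv}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and snakes}

Vertices are finite words of positive integers, and the children of $u$ are
$u1,\ldots,uk_u$. We construct $(T,W)$ from independent variables $k_u$ with law
$\mu$ and $J_{ui}$ distributed as $J$, indexed by all words $u$ and all $i\ge1$. We
set $W(\varnothing)=0$ and $W(ui)=W(u)+J_{ui}$. The tree $T$ is almost surely
finite. For $u\in T$, the \emph{shifted walk} is $W^u(v)=W(uv)-W(u)$, defined for
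$uv\in T$. It is a function of the variables $k_w$ and $J_{wi}$ such that $u$ is a
prefix of $w$.

\subsection{Critical offspring distributions}\label{sec:critical}

For a critical offspring distribution $\pi$, set
\[
F_\pi(s)=1-G_\pi(1-s)=s-\psi_\pi(s),\qquad s\in[0,1].
\]

\begin{lem}\label{lem:convex}
Let $\pi\ne\delta_1$ be critical.
\begin{enumerate}
\item[(i)] $F_\pi:[0,1]\to[0,1]$ is increasing and concave, $F_\pi(0)=0$, and
$F_\pi(s)\sim s$ as $s\to0$.
\item[(ii)] $\psi_\pi$ and $\psi_\pi'$ are positive and increasing on $(0,1]$. For
$\lambda,s\in(0,1]$,
\[
\psi_\pi'(\lambda s)\ge\lambda\,\psi_\pi'(s)
\qquad\text{and}\qquad
\psi_\pi(\lambda s)\ge\lambda^2\,\psi_\pi(s).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi$ charges some integer $k\ge2$, the function $G_\pi'$ is strictly
increasing on $[0,1]$. It is also continuous, non-negative and convex, with
$G_\pi'(1)=1$. This gives (i). It also shows that $\psi_\pi'(s)=1-G_\pi'(1-s)$ is
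strictly increasing, concave and zero at $0$, whence the first inequality in (ii).
The second follows by integrating the first in $s$.
\end{proof}

For Theorem~\ref{thm:tail} only, we need Slack's estimate \cite{Sl} for the
survival probability: if $\mu\in\dom(\alpha)$, then
\begin{equation}\label{eq:slack}
\frac{\psi_\mu(p(n))}{p(n)}\underset{n\to\infty}{\sim}\frac1{(\alpha-1)\,n}.
\end{equation}
By asymptotic inversion (Appendix~\ref{app:rv}), it follows that
$x\mapsto p(\lfloor x\rfloor)$ is regularly varying with index
$-\frac1{\alpha-1}$.

\section{The maximum of the branching random walk}\label{sec:max}

In this section, $\mu\in\dom(\alpha)$ and Assumption~\ref{as:tail} holds. For a
measurable function $f:\R\to[0,1]$, define
\[
\Phi f(x)=F_\mu\bigl(\E[f(x-J)]\bigr).
\]
The operator $\Phi$ commutes with translations. The function
$q(x)=\P(\max W\ge x)$ is non-increasing, equals $1$ on $(-\infty,0]$, and tends to
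$0$ at $+\infty$. For $x>0$, we have $\max W<x$ if and only if $J_i+\max W^i<x$ for
every child $i$ of the root. Therefore $1-q(x)=G_\mu(1-\E[q(x-J)])$, that is,
\[
q=\Phi q\quad\text{on }(0,\infty).
\]

\begin{lem}[Comparison]\label{lem:comparison}
Let $f,g:\R\to[0,1]$ be measurable and let $a\in\R$. Suppose that $f\le g$ on
$(-\infty,a]$, and that $f\le\Phi f$ and $g\ge\Phi g$ on $(a,\infty)$. Then
$f\le g$ on $\R$.
\end{lem}

\begin{proof}
Let $\delta=\sup(f-g)_+\in[0,1]$. Since $F_\mu$ is increasing, concave and zero at
$0$, we have $F_\mu(b)-F_\mu(b')\le F_\mu(\delta)$ whenever $b-b'\le\delta$. Hence
$f-g\le\Phi f-\Phi g\le F_\mu(\delta)$ on $(a,\infty)$, while $f-g\le0$ elsewhere.
Thus $\delta\le F_\mu(\delta)=\delta-\psi_\mu(\delta)$, which forces $\delta=0$.
\end{proof}

We now construct the functions to be compared with $q$. Set
$\kappa=\frac2{\alpha-1}$ and, for $x>0$,
\[
r(x)=p(\lfloor x^2\rfloor),\qquad h(x)=\frac{r(x)}{x^2},\qquad
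v(x)=\kappa(\kappa+1)\int_x^\infty\!\!\int_t^\infty h(z)\dd z\dd t.
\]
The functions $r$ and $h$ are positive, non-increasing, and regularly varying with
indices $-\kappa$ and $-\kappa-2$. By Karamata's theorem, \eqref{eq:slack} and
Assumption~\ref{as:tail}, as $x\to\infty$,
\begin{equation}\label{eq:facts}
v(x)\sim r(x),\qquad |v'(x)|\sim\kappa\,x\,h(x),\qquad
\psi_\mu(r(x))\sim\frac\kappa2\,h(x),\qquad \P(J>x/2)=o(h(x)).
\end{equation}
For $c>0$, let $w_c=1$ on $(-\infty,0]$ and $w_c=\min(1,cv)$ on $(0,\infty)$. This
function is positive and non-increasing, and $w_c\sim c\,r$ at $+\infty$.

\begin{lem}\label{lem:barrier}
For every $c>0$, as $x\to\infty$,
\[
\Phi w_c(x)-w_c(x)
=\frac{c\kappa}2\Bigl(\sigma^2(\kappa+1)-c^{\alpha-1}+o(1)\Bigr)h(x).
\]
\end{lem}

\begin{proof}
Write $w=w_c$ and $K=c\kappa(\kappa+1)$. Take $x$ large enough that $w=cv$ on a
neighbourhood of $[x/2,\infty)$, and set
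\[
R(x,y)=w(x-y)-w(x)+y\,w'(x).
\]
As $J$ is centered, $\E[w(x-J)]-w(x)=\E[R(x,J)]$. Below, $C$ denotes constants
independent of $x$ and $y$.

For $y\le x/2$, Taylor's formula gives
\[
R(x,y)=Ky^2\int_0^1(1-t)\,h(x-ty)\dd t.
\]
Hence $0\le R(x,y)\le Ky^2h(x/2)\le Cy^2h(x)$, and $R(x,y)/h(x)\to Ky^2/2$ for
each fixed $y$. By dominated convergence,
$\E[R(x,J)\ind_{J\le x/2}]\sim\frac12K\sigma^2h(x)$.

For $y>x/2$, \eqref{eq:facts} gives $|R(x,y)|\le1+y|w'(x)|\le1+Cy^2h(x)$. Hence
\[
\E\bigl[|R(x,J)|\ind_{J>x/2}\bigr]
\le\P(J>x/2)+Ch(x)\,\E\bigl[J^2\ind_{J>x/2}\bigr]=o(h(x)).
\]

Altogether, $\E[w(x-J)]-w(x)\sim\frac12K\sigma^2h(x)$. Since $h=o(r)$, this implies
$\E[w(x-J)]\sim c\,r(x)$, and therefore
\[
\psi_\mu\bigl(\E[w(x-J)]\bigr)\sim c^\alpha\psi_\mu(r(x))
\sim c^\alpha\,\frac\kappa2\,h(x).
\]
The lemma follows because $F_\mu(s)=s-\psi_\mu(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
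Let $c_*=(\sigma^2(\kappa+1))^{1/(\alpha-1)}$.

If $0<c<c_*$, Lemma~\ref{lem:barrier} gives $A>0$ such that $w_c\le\Phi w_c$ on
$(A,\infty)$. We apply Lemma~\ref{lem:comparison} with $a=0$, $f=w_c(\cdot+A)$ and
$g=q$, which is possible since $q=1$ on $(-\infty,0]$. It yields
\[
q(x)\ge w_c(x+A)\sim c\,r(x).
\]

If $c>c_*$, Lemma~\ref{lem:barrier} gives $A>0$ such that $w_c\ge\Phi w_c$ on
$(A,\infty)$. Choose $B>0$ with $q(B)\le w_c(A)$. Then $q(x+B)\le w_c(x)$ for all
$x\le A$: for $x\le0$ because $w_c(x)=1$, and for $0<x\le A$ by monotonicity.
Lemma~\ref{lem:comparison} with $a=A$, $f=q(\cdot+B)$ and $g=w_c$ yields
\[
q(x)\le w_c(x-B)\sim c\,r(x).
\]

Letting $c\to c_*$ from both sides, we get $q\sim c_*r$. Finally,
\[
q(\sigma n)\sim c_*\,\sigma^{-\kappa}\,r(n)
=\Bigl(\frac{\alpha+1}{\alpha-1}\Bigr)^{\frac1{\alpha-1}}p(n^2).\qedhere
\]
\end{proof}

\section{Subordination and records}\label{sec:sub}

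In this section, $\mu\neq\delta_1$ is any critical offspring distribution and
Assumption~\ref{as:skip} holds. We set $Y=1-J$. This is a non-negative integer
random variable with
\[
\E[Y]=1\qquad\text{and}\qquad\E[Y(Y-1)]=\sigma^2.
\]

\subsection{The functional equation}

The following proposition is due to \cite{AM}. We include its proof to keep the
argument self-contained. The notation $f^{\circ k}$ stands for the $k$-th iterate
of $f$, with $f^{\circ0}$ the identity.

\begin{prop}\label{prop:functional}
The tree $S$ is a Bienaym\'e tree. Its offspring distribution $\nu$ is critical and
different from $\delta_1$, and
\begin{equation}\label{eq:functional}
G_\nu(z)=G_\mu\bigl(\E[G_\nu^{\circ Y}(z)]\bigr),\qquad z\in[0,1].
\end{equation}
\end{prop}

\begin{proof}
Along an ancestral line, the running maximum of $W$ increases by exactly one at
each record other than the root. So generation $k$ of $S$ consists of the vertices
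at which an ancestral line visits level $k$ for the first time.

Let $\mathcal L$ be the first generation of $S$, and let $\ell$ be one of its
countably many possible values. The event $\{\mathcal L=\ell\}$ says that the words
of $\ell$ are vertices of $T$ at position $1$, and that all vertices with no prefix
in $\ell$ have non-positive positions. It does not involve the variables that
define the shifted walks $W^u$, $u\in\ell$. Given this event, these walks are thus
independent copies of $W$. The subtree of $S$ above $u\in\mathcal L$ is $S(W^u)$,
so $S$ is a Bienaym\'e tree.

Let $\tau$ be the hitting time of $1$ by an ordinary random walk with steps
distributed as $J$. It is almost surely finite, since the walk is centered,
non-degenerate and skips no level upwards. Given $T$, a vertex of generation $n$
belongs to $\mathcal L$ with probability $\P(\tau=n)$. Hence
\[
\E[Z_1(S)]=\sum_{n\ge1}\E[Z_n(T)]\,\P(\tau=n)=1.
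\]
Moreover $\nu(0)\ge\mu(0)>0$, so $\nu\neq\delta_1$.

Finally, the $i$-th child of the root lies at distance $Y_i=1-J_i$ below level $1$.
The elements of $\mathcal L$ with prefix $i$ therefore correspond to generation
$Y_i$ of $S(W^i)$, so that
\[
Z_1(S)=\sum_{i=1}^{Z_1(T)}Z_{Y_i}\bigl(S(W^i)\bigr).
\]
Given $Z_1(T)$, the summands are i.i.d.\ with generating function
$\E[G_\nu^{\circ Y}(z)]$. This proves \eqref{eq:functional}.
\end{proof}

\subsection{Expansion of the generating function (Theorem~\ref{thm:main})}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:functional}, Lemma~\ref{lem:convex} applies to $\nu$. For
$s\in(0,1]$, set
\[
s_j=F_\nu^{\circ j}(s)=1-G_\nu^{\circ j}(1-s)
\qquad\text{and}\qquad \gamma=\E[s_Y].
\]
The sequence $(s_j)_{j\ge0}$ is positive and decreasing, and
$s-s_k=\sum_{j=0}^{k-1}\psi_\nu(s_j)$ for all $k\geq0$. For fixed $j$, we have
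$s_j\sim s$ as $s\to0$.

At $z=1-s$, equation \eqref{eq:functional} reads $s_1=\gamma-\psi_\mu(\gamma)$.
Using $\E[Y]=1$, we obtain the identity
\begin{equation}\label{eq:key}
\psi_\mu(\gamma)=(s-s_1)-\E[s-s_Y]
=\E\Biggl[\,\sum_{j=0}^{Y-1}\bigl(\psi_\nu(s)-\psi_\nu(s_j)\bigr)\Biggr].
\end{equation}

Since $\psi_\nu$ is increasing, $j\psi_\nu(s_j)\le s-s_j\le j\psi_\nu(s)$. Since
$\psi_\nu'$ is increasing too, the mean value theorem gives
\[
j\,\psi_\nu(s_j)\psi_\nu'(s_j)\le\psi_\nu(s)-\psi_\nu(s_j)
\le j\,\psi_\nu(s)\psi_\nu'(s).
\]
By Lemma~\ref{lem:convex}(ii) with $\lambda=s_j/s$, it follows that
\begin{equation}\label{eq:sandwich}
j\,\Bigl(\frac{s_j}s\Bigr)^3
\le\frac{\psi_\nu(s)-\psi_\nu(s_j)}{\psi_\nu(s)\psi_\nu'(s)}\le j.
\end{equation}
The middle term is thus bounded by $j$ and tends to $j$ as $s\to0$. Dominated
convergence in \eqref{eq:key} gives
\[
\frac{\psi_\mu(\gamma)}{\psi_\nu(s)\psi_\nu'(s)}
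\xrightarrow[s\to0]{}\E\Bigl[\frac{Y(Y-1)}2\Bigr]=\frac{\sigma^2}2.
\]
Moreover $s_1\le\gamma\le s$, so $\gamma\sim s$, and
$\psi_\mu(\gamma)\sim\psi_\mu(s)$ by Lemma~\ref{lem:convex}(ii) applied to $\mu$.
This proves \eqref{eq:ode}, that is,
$(\psi_\nu^2)'(s)\sim4\psi_\mu(s)/\sigma^2$. Integrating from $0$ gives
\eqref{eq:main}.

If $\mu\in\dom(\alpha)$, Karamata's theorem gives
$\int_0^s\psi_\mu(t)\dd t\sim s^{\alpha+1}L_\mu(1/s)/(\alpha+1)$, and
\eqref{eq:stable} follows. The right-hand side of \eqref{eq:stable} is regularly
varying at $0$ with index $\frac{\alpha+1}2$, so
$\nu\in\dom\bigl(\frac{\alpha+1}2\bigr)$.
\end{proof}

\begin{rmk}[The variance assumption is sharp]
Suppose that $J$ is centered and satisfies Assumption~\ref{as:skip}, but has
infinite variance. Then Proposition~\ref{prop:functional}, \eqref{eq:key} and
\eqref{eq:sandwich} still hold, and Fatou's lemma gives
$\psi_\nu\psi_\nu'=o(\psi_\mu)$. Hence
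$\psi_\nu(s)^2=o\bigl(\int_0^s\psi_\mu(t)\dd t\bigr)$, and \eqref{eq:main} fails
whatever positive constant replaces $2/\sigma$.
\end{rmk}

\appendix
\section{Regular variation}\label{app:rv}

A positive measurable function $f$ is regularly varying with index $\rho$ at
$+\infty$ (resp.\ at $0$) if $f(\lambda x)/f(x)\to\lambda^\rho$ for every
$\lambda>0$, as $x\to+\infty$ (resp.\ $x\to0^+$). It is slowly varying if $\rho=0$.
We use three facts from \cite[Section~1.5]{BGT}.

\begin{itemize}
\item \emph{Uniform convergence.} The convergence above is uniform for $\lambda$ in
compact subsets of $(0,\infty)$. In particular, $f(y)\sim f(x)$ when $y\sim x$ and
$x$ tends to the point under consideration.

\item \emph{Karamata's theorem.} If $f$ has index $\rho<-1$ at $+\infty$, then
$\int_x^\infty f(t)\dd t\sim xf(x)/(-\rho-1)$ as $x\to+\infty$. If $f$ has index
$\rho>-1$ at $0$, then $\int_0^sf(t)\dd t\sim sf(s)/(\rho+1)$ as $s\to0$.

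\item \emph{Asymptotic inversion.} If $f$ has index $\rho>0$ at $+\infty$, there is
a function $g$ with index $1/\rho$ such that $g(f(x))\sim f(g(x))\sim x$.
\end{itemize}

In Section~\ref{sec:critical}, the last fact is applied to
$f(x)=\bigl((\alpha-1)\,x\,\psi_\mu(1/x)\bigr)^{-1}$, which has index $\alpha-1$.
Estimate \eqref{eq:slack} says that $f(1/p(n))\sim n$, so $1/p(n)\sim g(n)$.

\section*{Tool disclosure}
This note, including its proofs, was produced by an AI language model. No proof
relies on numerical or symbolic computation.

\end{document}
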